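\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{examples*}{Examples}

\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title[Non-finitely generated automorphism groups]{Non-finitely generated automorphism groups in Picard number four}
\author{Claude}
\date{Autonomous unpublished manuscript}

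\begin{document}

\begin{abstract}
Over every field of characteristic zero, we construct smooth projective varieties whose automorphism group has a free group of infinite rank as its group of components. They exist in every Picard number $\rho\ge5$ in dimension two, and in every Picard number $\rho\ge4$ in each higher dimension. We prove that no smaller Picard number admits a non-finitely generated component group, with one possible exception which would contradict the Morrison--Kawamata cone conjecture. The construction also gives varieties with infinitely many real forms in the same range.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $0$ and $X$ a smooth projective variety over $K$. We write $\pi_0(\Aut(X))$ for the group of geometric components of the automorphism group scheme, and call $\Aut(X)$ discrete if $\Aut^0(X)$ is trivial. By the Lieberman--Fujiki theorem, $\pi_0(\Aut(X))$ acts with finite kernel on the lattice $N^1(X)$ of geometric divisor classes modulo numerical equivalence. The rank $\rho$ of this lattice, the Picard number, therefore limits how complicated the group can be. Mazur~\cite{mazur} asked whether the group is always finitely generated. Several counterexamples are now known.

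\begin{examples*}\leavevmode
\begin{enumerate}
\item Lesieutre~\cite{lesieutre} found the first: a geometrically simply connected sixfold over $K$, of Picard number greater than $30$.
\item Dinh and Oguiso~\cite{do} found a complex surface, by blowing up a Kummer surface of Picard number $18$. Dinh, Oguiso and Yu showed that one blow-up suffices~\cite{doy23}, and gave rational examples in every dimension at least three~\cite{doy22}.
\item Dinh, Gachet, Lin, Oguiso, Wang and Yu~\cite{dglowy} found a one-point blow-up of a complex Enriques surface. Its Picard number, $11$, is the smallest we know of in the literature.
\item Dinh, Oguiso, Yu and Zhou~\cite{doyz} recently found a complex rational surface, of Picard number $19$.
\end{enumerate}
\end{examples*}

We lower the Picard number to $4$, and we identify the group that occurs.

\begin{theorem}\label{main}
Let $n\ge2$ and $\rho\ge4$, with $(n,\rho)\ne(2,4)$. There is a smooth, geometrically simply connected, projective variety $X$ over $K$, of dimension $n$ and Picard number $\rho$, such that $\pi_0(\Aut(X))$ is a free group of countably infinite rank. If $(n,\rho)\ne(3,4)$, then $\Aut(X)$ is discrete.
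\end{theorem}

The threefold of Picard number $4$ that we construct has $\Aut^0(X)\cong\mathbb G_a$, and we do not know whether this can be avoided. The second result is a converse.

\begin{theorem}\label{converse}
Let $X$ be a smooth projective variety over $K$, of dimension $n$ and Picard number $\rho$, such that $\pi_0(\Aut(X))$ is not finitely generated. Then either
\begin{enumerate}
\item $n\ge2$, $\rho\ge4$ and $(n,\rho)\ne(2,4)$; or
\item $K_X\equiv0$, $\rho=3$, and $n$ is even and at least $4$.
\end{enumerate}
\end{theorem}

So the range in Theorem~\ref{main} is the exact one for surfaces, in every odd dimension, and in every dimension for varieties with $K_X\not\equiv0$. We have not been able to exclude case (2). It is not expected to occur: for $K_X\equiv0$ the Morrison--Kawamata cone conjecture implies finite generation, whatever the Picard number~\cite{looijenga}.

As in~\cite{lesieutre}, a variation of the construction produces many forms. Recall that an $L/K$-form of a $K$-variety $X$ is a $K$-variety that becomes isomorphic to $X$ over $L$.

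\begin{theorem}\label{forms}
Given a quadratic extension $L/K$, the variety in Theorem~\ref{main} can be chosen to have infinitely many non-isomorphic $L/K$-forms.
\end{theorem}

We follow Lesieutre's plan of finding a non-finitely generated stabilizer inside a known automorphism group, and then realizing that stabilizer on a new variety. The examples above start from a surface with an invariant configuration of curves, and these curves make the Picard number large. We start instead from a K3 surface $S$ of type $(2,2,2)$ in $(\P^1)^3$ through the eight points $\{0,\infty\}^3$. These points form a finite orbit, and in Step~1 we find tangent directions at one of them whose stabilizer is free of infinite rank. (Finite orbits on such surfaces and their tangent actions are studied by Cantat and Dujardin in~\cite{cdfinite,cdhyp}.) In Step~2 we show that $S$ can be defined over $\Q$ and have Picard number $3$. In Step~3 we build a variety that remembers the direction. For surfaces this takes two blow-ups, as in~\cite{do}. In higher dimensions the direction can be recorded by a vector bundle on $S$, which costs only one divisor class.

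Theorem~\ref{converse} is proved in Section~\ref{sec:converse}. Its main case is $(n,\rho)=(2,4)$, where we use heights to show that point stabilizers on a K3 surface of Picard number $3$ are finitely generated. Theorem~\ref{forms} is proved in Section~\ref{sec:forms}.

The invariants in Theorems~\ref{main} and~\ref{converse} do not change under extension of the ground field. We may thus work with varieties over finitely generated subfields of $\C$, and compute automorphisms and divisor classes over $\C$.

\section*{Step 1: K3 surfaces through the vertices of a cube}

Let $P=(\P^1)^3$, with coordinates $x_1,x_2,x_3$, and let $\Sigma=\{0,\infty\}^3$. We call the points of $\Sigma$ \emph{vertices}, and the one- and two-dimensional orbits of the torus $\mathbb G_m^3$ \emph{edges} and \emph{faces}. For $a=(a_0,a_1,b_1,a_2,b_2,a_3,b_3)\in\A^7$, put
\[
\Phi_a=E+a_0+\sum_{i=1}^3(a_ix_i+b_ix_i^{-1}),\qquad
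E=x_1x_2+\sum_{i<j}(x_i+x_i^{-1})(x_j+x_j^{-1}).
\]
The polynomial $x_1x_2x_3\Phi_a$ defines a surface $S_a\subset P$ of type $(2,2,2)$.

At a vertex $v=(v_1,v_2,v_3)$ we use the local coordinates $u_i=x_i$ if $v_i=0$, and $u_i=x_i^{-1}$ if $v_i=\infty$. The local equation of $S_a$ is
\begin{equation}\label{local}
u_1u_2u_3\Phi_a=u_1+u_2+t_vu_3+(\text{higher order terms}),
\end{equation}
where $t_v=2$ if $v_1=v_2=\infty$, and $t_v=1$ otherwise. The higher order terms vanish on the coordinate axes. Hence $S_a$ is smooth at each vertex, and meets the closure of each edge only in its two vertices.

Suppose that $S=S_a$ is smooth, so that it is a K3 surface. Let $\sigma_i$ be the covering involution of the projection $S\to(\P^1)^2$ that forgets $x_i$. It is regular because $S$ is minimal. The next lemma is known (see~\cite{co,hl}); we give the proof to make clear that no genericity is needed beyond the stated hypothesis.

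\begin{lemma}\label{wehler}
If $S$ has Picard number $3$, then $\Aut(S)$ is the free product $W=\langle\sigma_1\rangle*\langle\sigma_2\rangle*\langle\sigma_3\rangle$.
\end{lemma}

\begin{proof}
Let $H_i$ be the class of a fiber of $x_i$. By the Lefschetz theorem the $H_i$ span a primitive sublattice of $H^2(S,\Z)$, so they are a basis of $\NS(S)$. We have $H_i^2=0$ and $H_i\cdot H_j=2$ for $i\ne j$. All self-intersections are divisible by $4$, so there are no $(-2)$-curves and the three double covers are finite. Consequently $\sigma_i^*$ fixes $H_j$ and $H_k$ and sends $H_i$ to $-H_i+2H_j+2H_k$, where $\{i,j,k\}=\{1,2,3\}$. These are the reflections in the sides of an ideal hyperbolic triangle, so they generate a free product.

Let $g\in\Aut(S)$. The transcendental lattice has odd rank, so $g$ acts on it by a sign $\epsilon$~\cite[Corollary 3.3.5]{huybrechts}. It then acts by $\epsilon$ on the discriminant group $\NS(S)^*/\NS(S)\cong(\Z/2)^2\oplus\Z/4$. This group contains $\frac12\NS(S)/\NS(S)$, so $g^*$ is the identity modulo $2$ on $\NS(S)$.

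Put $H=H_1+H_2+H_3$, and multiply $g$ by an element of $W$ so as to minimize the positive integer $g^*H\cdot H$. Write $g^*H=\sum m_iH_i$. Applying $\sigma_i^*$ changes $\sum m_j$ by $2m_i$, so all $m_i\ge0$. The $m_i$ are odd and $\sum_{i<j}m_im_j=3$, so $g^*H=H$. The $H_i$ are the only classes $D$ with $D^2=0$ and $D\cdot H=4$, and they are distinct modulo $2$. Thus $g^*$ is trivial on $\NS(S)$. The factor $\Z/4$ now forces $\epsilon=1$, and $g$ is the identity by the Torelli theorem.
\end{proof}

Assume for the rest of this step that $S$ has Picard number $3$, and set
\[
\Gamma=\ker\bigl(W\to\langle\sigma_1,\sigma_2\rangle\times\langle\sigma_3\rangle\bigr),
\qquad \tau=(\sigma_2\sigma_1)^2.
\]
By~\cite[I.1.3, Proposition 4]{trees}, $\Gamma$ is freely generated by the commutators $[w,\sigma_3]$, where $w\ne1$ runs through the infinite dihedral group $\langle\sigma_1,\sigma_2\rangle$. In particular it has infinite rank.

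Let $p=(0,0,0)$. For $z\in\Z$, let $\ell_z\subset T_pS$ be the line spanned by $(u_1,u_2,u_3)=(z,-z-1,1)$.

\begin{lemma}\label{cube}
The group $W$ preserves $\Sigma$, and $\sigma_i$ acts on $\Sigma$ by changing the $i$th coordinate. Moreover:
\begin{enumerate}
\item $\Gamma$ fixes every vertex $v$ and acts trivially on $T_vS$;
\item the stabilizer of $p$ in $W$ is $\Gamma\langle\tau\rangle$, and $\tau(\ell_z)=\ell_{z+1}$.
\end{enumerate}
Hence $\Gamma$ is the group of automorphisms that fix $p$ and preserve any given nonempty finite set of the lines $\ell_z$.
\end{lemma}

\begin{proof}
The closure of an edge in the $i$th direction meets $S$ in its two vertices, and $\sigma_i$ exchanges them. So $W$ acts on $\Sigma$ through the simply transitive group $(\Z/2)^3$. The kernel of this action is $\Gamma\langle\tau\rangle$.

By \eqref{local}, $T_vS$ is the plane $u_1+u_2+t_vu_3=0$. The derivative $T_vS\to T_{\sigma_iv}S$ of $\sigma_i$ preserves the two coordinates $u_j$ with $j\ne i$, and this determines it. Since $t_v$ does not depend on $v_3$, the derivative of $\sigma_3$ is the identity in these coordinates, and the derivatives of $\sigma_1$ and $\sigma_2$ do not depend on $v_3$. Therefore $\sigma_3$ commutes with $\sigma_1$ and $\sigma_2$ as transformations of $\bigsqcup_vT_vS$. This proves (1).

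The four factors of $\tau$ move $(v_1,v_2)$ along the path
\[
(0,0)\to(\infty,0)\to(\infty,\infty)\to(0,\infty)\to(0,0),
\]
on which $t_v$ takes the values $1,1,2,1,1$. The first and last steps do not change the coordinates of a tangent vector. The second replaces $u_2$ by $u_2-u_3$, and the third replaces $u_1$ by $u_1+u_3$. Thus $\tau(\ell_z)=\ell_{z+1}$.
\end{proof}

\section*{Step 2: Specializing to Picard number three}

Our linear system has base points and is far from complete, so the Noether--Lefschetz theorem does not apply as it stands. We adapt its proof by monodromy, and then specialize by the method of Terasoma~\cite{terasoma}. Thin sets are understood in the sense of~\cite[Chapter 3]{topics}. By Hilbert's irreducibility theorem, $\A^7(k)$ is not thin when $k$ is finitely generated over $\Q$.

\begin{lemma}\label{picard}
Let $k\subset\C$ be a finitely generated field. For all $a\in\A^7(k)$ outside a thin set, $S_a$ is smooth and has Picard number $3$.
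\end{lemma}

\begin{proof}
Let $B\subset\A^7$ be the open set over which $S_a$ is smooth. We begin with its complement. A singular point of $S_a$ lies on a face or in the torus.

Along a face $u_i=0$ the equation has the form
\[
u_i\Phi_a=(R_0+b)+u_i(R_1+a_0)+O(u_i^2).
\]
Here $b$ is $a_i$ or $b_i$, the function $R_1$ involves neither $b$ nor $a_0$, and $R_0=\alpha y+y^{-1}+y'+y'^{-1}$, where $y,y'$ are the other two coordinates and $\alpha\in\{1,2\}$. A singular point on the face is one of the four critical points of $R_0$, and both $R_0+b$ and $R_1+a_0$ vanish there. The parameters for which this happens have codimension $2$.

Embed the torus in $\A^7\subset\P^7$ by the functions $x_i^{\pm1}$ and $E$. Then $a$ is a hyperplane, and $S_a$ is singular at a point of the torus exactly when this hyperplane is tangent there. The closure of the set of tangent hyperplanes is the dual variety, an irreducible proper subvariety of the dual projective space. If it is a hypersurface, then by biduality a general tangent hyperplane is tangent at a single point, which is a node of the section~\cite[Chapter 1]{gkz}.

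Thus $B$ is nonempty, its complement has at most one divisorial component, and over a general point of that component $S_a$ has a single node. As $\A^7$ is simply connected, the Picard--Lefschetz formula shows that the monodromy group on $H^2(S_a,\Q)$ is generated by reflections in a set of vanishing cycles, any two of which are conjugate up to sign.

Next we find the invariant classes. Let $\mathcal S\subset P\times\A^7$ be the total space. It is smooth along the eight sections $\Sigma\times\A^7$, which have codimension $2$. Their complement is an $\A^6$-bundle over the union of the torus and the faces, and the complement of this union in $P$ has codimension $2$. So $\mathcal S$ is smooth and $H^2(\mathcal S,\Q)=H^2(P,\Q)$. By the global invariant cycle theorem~\cite[Th\'eor\`eme 4.1.1]{deligne}, every monodromy-invariant class extends to a smooth compactification of $\mathcal S$. It is therefore a combination of $H_1,H_2,H_3$.

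Suppose now that $N=\NS(S_a)_\Q$ is stable under monodromy. If some vanishing cycle is not orthogonal to $N$, then it lies in $N$ by the reflection formula, and so do all the others. Then $N^\perp$ consists of invariant classes, so $N^\perp\subset N$. This is impossible, because $N$ is nondegenerate and $N^\perp\ne0$. Hence $N$ is orthogonal to all the vanishing cycles. It then consists of invariant classes and has dimension $3$.

Finally, the image of the arithmetic fundamental group of $B_k$ acting on $H^2(S_a,\Q_2(1))$ is a compact $2$-adic Lie group, so its Frattini subgroup is open. It follows that for $a\in B(k)$ outside a thin set, $\Gal(\bar k/k)$ has the same image~\cite[\S10.6]{mordellweil}. The Galois group preserves $N\otimes\Q_2$. For such $a$, the space $N$ is therefore stable under monodromy.
\end{proof}

\section*{Step 3: Varieties that remember a tangent direction}

Fix a smooth surface $S=S_a$ of Picard number $3$. We write $\P(V)$ for the bundle of lines in a vector bundle $V$.

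\begin{lemma}\label{descend}
Let $\pi:X\to S$ be a surjective morphism from a smooth projective variety, whose general fiber is a projective space (possibly a point). Each $\phi\in\Aut(X)$ induces a unique $g\in W$ with $\pi\phi=g\pi$. If $X=\P(V)$ and $\det V$ is trivial, then
\[
\Aut^0(X)=\Aut(V)/\C^*,\qquad \pi_0(\Aut(X))=\{g\in W:g^*V\cong V\}.
\]
\end{lemma}

\begin{proof}
Since $S$ is not uniruled, $\pi\phi$ and $\pi\phi^{-1}$ contract the general fiber of $\pi$. So $\phi$ induces a birational self-map of $S$, which is regular because $S$ is a K3 surface.

An isomorphism $\P(V)\to\P(g^*V)$ over $S$ comes from an isomorphism $V\to g^*V\otimes M$ with $M$ a line bundle. Taking determinants shows that $M$ is torsion, hence trivial. This identifies the image of $\Aut(X)\to W$, and shows that the kernel is $\Aut(V)/\C^*$. The kernel is connected because $\Aut(V)$ is open in $\End(V)$. It contains $\Aut^0(X)$ because $W$ acts faithfully on $\NS(S)$.
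\end{proof}

We will use Kobayashi's theorem that $H^0(S,\Sym^jT_S)=0$ for $j>0$~\cite{kobayashi}. Since $T_S\cong\Omega^1_S$, the endomorphism bundle of $\Sym^mT_S$ is $\bigoplus_{j=0}^m\Sym^{2j}T_S$. So $\Sym^mT_S$ has only scalar endomorphisms.

\begin{lemma}\label{five}
For $n\ge2$ and $\rho\ge5$, there is a smooth projective variety $X\to S$ of dimension $n$ and Picard number $\rho$ with $\Aut(X)=\Gamma$.
\end{lemma}

\begin{proof}
Let $Y$ be the blow-up of $S$ at $p$ if $n=2$, and let $Y=\P(\Sym^{n-2}T_S)$ if $n\ge3$. In both cases $Y$ has dimension $n$ and Picard number $4$, and its fiber over $p$ contains a canonical copy of $\P(T_pS)$: the exceptional curve, or the Veronese curve. Let $X$ be the blow-up of $Y$ at the points $\ell_1,\dots,\ell_{\rho-4}$ of this curve. By Lemma~\ref{cube}, $\Gamma$ acts on $X$.

Let $\phi\in\Aut(X)$ induce $g\in W$. The only reducible fiber of $X\to S$ lies over $p$, so $g$ fixes $p$ and has a natural lift to $Y$. We claim that $\phi$ covers this lift. For $n=2$ this is clear. For $n\ge3$, the exceptional divisors of $X\to Y$ are the only prime divisors mapping to points of $S$. So $\phi$ permutes them and descends to $Y$, and by Lemma~\ref{descend} the lift of $g$ to $Y$ is unique. It follows that $g$ permutes $\ell_1,\dots,\ell_{\rho-4}$, so $g\in\Gamma$ by Lemma~\ref{cube}.
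\end{proof}

To reach Picard number $4$ we must do without blow-ups. Let $U=S\smallsetminus\Sigma$, which is $W$-invariant. Let $\mathcal F$ be $\cO_U$ or $\Omega^1_U$. A finite-dimensional subspace $\Xi\subset H^1(U,\mathcal F)$ determines an extension
\[
0\to\mathcal F\to V_\Xi\to\cO_U\otimes\Xi\to0
\]
whose connecting map is the inclusion of $\Xi$. The direct image of $V_\Xi$ on $S$ is a coherent reflexive sheaf, hence a vector bundle, which we again call $V_\Xi$. Its determinant is trivial, and $g^*V_\Xi\cong V_{g^*\Xi}$ for $g\in W$. For $\mathcal F=\cO_U$ and $\dim\Xi=1$, this is Serre's construction of rank two bundles.

\begin{lemma}\label{bundle}
If $V_\Xi\cong V_{\Xi'}$ for two subspaces of $H^1(U,\mathcal F)$, then $\Xi=\Xi'$. Moreover,
\[
\Aut(V_\Xi)/\C^*\cong\Xi^*\otimes H^0(U,\mathcal F),
\]
and this group is trivial when $\mathcal F=\Omega^1_U$.
\end{lemma}

\begin{proof}
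Homomorphisms between vector bundles on $S$ can be computed on $U$. Any homomorphism $\psi:V_\Xi\to V_{\Xi'}$ maps $\mathcal F$ to $\mathcal F$. For $\mathcal F=\Omega^1_U$ this holds because $H^0(S,T_S)=0$. For $\mathcal F=\cO_U$ it holds because the connecting map is injective, so that every section of $V_{\Xi'}$ lies in $\mathcal F$.

In both cases $\psi$ acts on $\mathcal F$ by a scalar $\lambda$. By naturality of the connecting map, the induced map $\Xi\to\Xi'$ is multiplication by $\lambda$ inside $H^1(U,\mathcal F)$. If $\psi$ is an isomorphism, then $\lambda\ne0$ and the dimensions agree, so $\Xi=\Xi'$. If $\Xi=\Xi'$, then $\psi-\lambda$ factors through a map $\cO_U\otimes\Xi\to\mathcal F$, and every such map occurs. The last assertion holds because $H^0(S,\Omega^1_S)=0$.
\end{proof}

Tangent vectors at the vertices give classes in $H^1(U,\mathcal F)$, as follows. Since $H^1(S,\omega_S)=0$, there is an exact sequence of local cohomology
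\[
0\to H^1(U,\omega_S)\to\bigoplus_{v\in\Sigma}H^2_v(\omega_S)\to H^2(S,\omega_S)=\C.
\]
Local duality identifies $H^2_v(\omega_S)$ with the space of linear functionals on $\cO_{S,v}$ that vanish on some power of $\mathfrak m_v$, and the last map with evaluation at $1$. Let $\cD_v$ be the space of such functionals that also vanish on the constants. It is filtered by order, with graded pieces $(\mathfrak m_v^j/\mathfrak m_v^{j+1})^*$ for $j\ge1$, and the first step of the filtration is $T_vS$. After trivializing $\omega_S$ we have maps
\begin{equation}\label{dist}
\bigoplus_{v\in\Sigma}\cD_v\hookrightarrow H^1(U,\cO_U)\xrightarrow{\ d\ }H^1(U,\Omega^1_U).
\end{equation}
They commute up to scalars with each element of $W$. The second map is injective as well. Indeed, it suffices to check this on $H^2_v(\cO_S)$. In local coordinates $s,t$ that space has the basis $s^{-i}t^{-j}$ with $i,j\ge1$, and $\partial/\partial s$ is injective on it.

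\begin{lemma}\label{four}
For $n\ge3$ there is a projective bundle $X\to S$ of dimension $n$ such that $G=\pi_0(\Aut(X))\subset W$ is free of countably infinite rank. The group $\Aut^0(X)$ is trivial for $n\ge4$, and is $\mathbb G_a$ for $n=3$.
\end{lemma}

\begin{proof}
Let $p'=(\infty,\infty,\infty)$. Choose a subspace $\Theta\subset\cD_{p'}$ of dimension $\max(n-4,0)$ lying between two consecutive steps of the order filtration. By Lemma~\ref{cube}, $\Gamma$ acts trivially on the graded pieces, so it preserves $\Theta$. Put $\Xi=\ell_0\oplus\Theta\subset\cD_p\oplus\cD_{p'}$. Using \eqref{dist}, regard $\Xi$ as a subspace of $H^1(U,\cO_U)$ if $n=3$, and of $H^1(U,\Omega^1_U)$ if $n\ge4$. Then $V_\Xi$ has rank $n-1$, and we take $X=\P(V_\Xi)$.

By Lemmas~\ref{descend} and~\ref{bundle}, $\Aut^0(X)$ is as stated and $G$ is the stabilizer of $\Xi$ in $W$. So $G$ contains $\Gamma$, and each element of $G$ sends $p$ to $p$ or $p'$. An element of $G$ that fixes $p$ preserves $\Xi\cap\cD_p=\ell_0$, and hence lies in $\Gamma$. Thus $[G:\Gamma]\le2$, and $G$ is not finitely generated. A nontrivial torsion element of $W$ is conjugate to some $\sigma_i$, so it changes exactly one coordinate of $p$. Hence $G$ is torsion-free, and it is free by the Kurosh subgroup theorem.
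\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{picard} we can take $a\in\A^7(\Q)$. The vertices and the lines $\ell_z$ are defined over $\Q$, and $\Theta$ can be chosen so. The varieties of Lemmas~\ref{five} and~\ref{four} are then defined over $\Q$, and those of Lemma~\ref{four} have Picard number $4$. All of them are obtained from a K3 surface by forming projective bundles and blowing up points, so they are geometrically simply connected. It remains to extend scalars to $K$.
\end{proof}

\section{Finite generation in smaller Picard number}\label{sec:converse}

In this section we work over $\C$. Let $\Aut^*(X)$ be the image of $\Aut(X)$ in $\GL(N^1(X))$. It is finitely generated if and only if $\pi_0(\Aut(X))$ is. By Mal'cev's theorem~\cite[Chapter 2]{segal}, every virtually solvable subgroup of $\GL_\rho(\Z)$ is finitely generated.

\begin{lemma}\label{three}
Let $X$ be a smooth projective variety of dimension $n$ and Picard number $\rho\le3$. If $\Aut^*(X)$ is not virtually solvable, then $\rho=3$, $K_X\equiv0$, and $n$ is even.
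\end{lemma}

\begin{proof}
The identity component of the Zariski closure of $\Aut^*(X)$ is not solvable, so it receives a nontrivial homomorphism from $\SL_2(\C)$. The resulting representation on $N^1(X)_\C$ is $\C^2$, $\C^2\oplus\C$, or $\Sym^2\C^2$. It fixes the class $K_X$ and the polynomial $D\mapsto D^n$. Also $\rho\ge2$, so $n\ge2$.

By the Hodge index theorem, the Hessian of $D^n$ at an ample class is nondegenerate. This excludes the first two representations: $\SL_2(\C)$ has a dense orbit in $\C^2$, so an invariant polynomial cannot involve those two variables. The representation $\Sym^2\C^2$ has no nonzero fixed vector, and its ring of invariants is generated by a quadratic form. So $K_X\equiv0$ and $n$ is even.
\end{proof}

This leaves surfaces of Picard number $4$, for which we need the following.

\begin{theorem}\label{stabilizer}
Let $S$ be any complex projective K3 surface of Picard number $3$. The stabilizer in $\Aut(S)$ of any point $x\in S$ is finitely generated.
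\end{theorem}

We first set up the notation. Automorphisms act on $N^1(S)_\R$ by pushforward. Let $\mathbb H$ be the sheet of the hyperboloid $D^2=1$ that meets the ample cone. It is a hyperbolic plane, and the ample classes form an open convex subset $\mathcal A\subset\mathbb H$. Let $\Lambda\subset\Aut(S)$ be the kernel of the action on $H^2(S,\Z/3)$. It is torsion-free, and acts on $\mathbb H$ faithfully as a discrete group of orientation-preserving isometries. It has finite index, so it is finitely generated by Sterk's theorem~\cite{sterk}. It suffices to show that the stabilizer of $x$ in $\Lambda$ is finitely generated, and we may assume that $\Lambda$ is not cyclic.

The convex hull $\mathcal C\subset\mathbb H$ of the limit set of $\Lambda$ then has nonempty interior, and it lies in the closure of $\mathcal A$. Fix a point $o$ in its interior, so that $o\in\mathcal A$. Give $N^1(S)_\R$ the Euclidean norm $\norm D^2=2(D\cdot o)^2-D^2$. For $g\in\Lambda$ the operator norm satisfies
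\begin{equation}\label{norm}
\norm g=e^{d(o,go)}\le2\cosh d(o,go)=2\,o\cdot g^{-1}o.
\end{equation}

Choose a finitely generated field $k$ over which $S$, $x$, the elements of $\Lambda$, and all line bundles on $S$ are defined. We use Moriwaki's heights over $k$~\cite{moriwaki}, which are the usual Weil heights when $k$ is a number field. They attach to each line bundle $D$ on a projective $k$-variety a function $h_D$ on the $k$-points. Up to bounded functions, $h_D$ is additive in $D$ and compatible with pullback by morphisms. If $D$ is ample, then $h_D$ is bounded below, and only finitely many $k$-points have $h_D$ below any given bound.

Following Baragar~\cite{baragar}, we assemble heights for a basis of $\Pic(S)$ into one map $h:S(k)\to N^1(S)_\R$, so that $h(y)\cdot D=h_D(y)+O(1)$ for each $D$. For $g\in\Lambda$ the error
\[
\varepsilon(g)=\sup_{y\in S(k)}\norm{h(gy)-g\,h(y)}
\]
is finite, and
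\begin{equation}\label{cocycle}
\varepsilon(g_1g_2)\le\varepsilon(g_1)+\norm{g_1}\,\varepsilon(g_2).
\end{equation}
In the next proof we cut a geodesic into bounded steps and excursions into cusps. Filip and Tosatti~\cite{ft} use this device to construct canonical heights on K3 surfaces without $(-2)$-curves over number fields.

\begin{lemma}\label{error}
There is a constant $C$ such that $\varepsilon(g)\le C\norm g$ for all $g\in\Lambda$.
\end{lemma}

\begin{proof}
We first treat the powers of a parabolic element $f\in\Lambda$. The operator $\nu=f-1$ satisfies $\nu^3=0$ and $\nu^2\ne0$, so $\norm{f^m}$ grows like $m^2$. The kernel of $\nu$ is spanned by a primitive integral class $F$ with $F^2=0$, and $\ker\nu^2=F^\perp$. We may take $F$ to be a positive multiple of $\lim f^mo/m^2$, so that it is nef. Then $|F|$ defines an elliptic fibration $S\to\P^1$~\cite[Proposition 2.3.10]{huybrechts}, whose fibers are permuted by $f$. Since $\rho=3$, each fiber has at most two components, and hence Euler number at most $3$. So there are at least eight singular fibers, and $f$ acts on $\P^1$ with finite order.

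We claim that $\varepsilon(f^m)=O(m^2)$ as $m\to\infty$. By \eqref{cocycle} we may replace $f$ by a power, and assume that it acts trivially on $\P^1$. Put $\delta_m=h(f^my)-f^mh(y)$. Uniformly in $y$ and $m$, we have
\[
\delta_{m+1}-\delta_m=\nu\delta_m+O(1),\qquad \delta_m\cdot F=O(1).
\]
The second estimate holds because $h_F$ is pulled back from $\P^1$ up to a bounded function. It gives $\nu^2\delta_m=O(1)$. Applying $\nu$ to the first estimate and summing gives $\nu\delta_m=O(m)$, and summing again gives $\delta_m=O(m^2)$. This proves the claim, which applies equally to $f^{-1}$. By \eqref{cocycle}, the ratio $\varepsilon(g)/\norm g$ is therefore bounded on each left coset of $\langle f\rangle$.

A finitely generated Fuchsian group is geometrically finite~\cite[Chapter 10]{beardon}. So there is a $\Lambda$-invariant family of disjoint open horoballs, possibly empty, each with cyclic parabolic stabilizer, whose complement $\mathcal C_0$ in $\mathcal C$ is compact modulo $\Lambda$. We may assume that $o\in\mathcal C_0$. Choose $R$ so that each point of $\mathcal C_0$ is within distance $R$ of $\Lambda o$.

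Let $g\ne1$ be in $\Lambda$, and let $\gamma:[0,T]\to\mathcal C$ be the unit speed geodesic from $o$ to $go$. Put $t_0=0$, and let $t_j$ be the least $t\ge\min(t_{j-1}+1,T)$ with $\gamma(t)\in\mathcal C_0$. The sequence stops at some $t_r=T$. Choose $\lambda_j\in\Lambda$ with $d(\lambda_jo,\gamma(t_j))\le R$, taking $\lambda_0=1$ and $\lambda_r=g$. Put $g_j=\lambda_{j-1}^{-1}\lambda_j$.

If $t_j\le t_{j-1}+1$, then $d(o,g_jo)\le2R+1$, so $g_j$ lies in a fixed finite set. Otherwise $\gamma(t_{j-1}+1)$ lies in one of the horoballs, say $\mathcal B$, and $\gamma(t_j)$ lies on its boundary. Then $\lambda_j^{-1}\mathcal B$ and $\lambda_{j-1}^{-1}\mathcal B$ are among the finitely many horoballs within distance $R+1$ of $o$, and $g_j$ maps the first to the second. So $g_j$ lies in one of finitely many fixed left cosets of cyclic parabolic groups. In both cases $\varepsilon(g_j)\le C_0\norm{g_j}$, with $C_0$ independent of $g$ and $j$. By \eqref{cocycle} and \eqref{norm},
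\[
\varepsilon(g)\le\sum_{j=1}^r\norm{\lambda_{j-1}}\,\varepsilon(g_j)
\le C_0\sum_{j=1}^re^{t_{j-1}+R}\,e^{t_j-t_{j-1}+2R}
=C_0e^{3R}\sum_{j=1}^re^{t_j}.
\]
All the gaps $t_j-t_{j-1}$ but the last are at least $1$, so the final sum is at most $3e^T=3\norm g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stabilizer}]
Let $\Delta$ be the stabilizer of $x$ in $\Lambda$. The orientable surface $\mathcal A/\Lambda$ has finitely generated fundamental group, so it is homeomorphic to a closed surface with finitely many punctures. Remove small open punctured discs about the punctures, with disjoint closures and avoiding the image of $o$. Let $M\subset\mathcal A$ be the preimage of what remains. Then $o\in M$, and $M=\Lambda Q$ for some compact $Q\subset\mathcal A$. Call the closure in $\mathcal A$ of a component of $\mathcal A\smallsetminus M$ a \emph{collar}. The collars are disjoint, form a locally finite family in $\mathcal A$, and have cyclic stabilizers in $\Lambda$.

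We claim that there is a compact set $Z\subset\mathcal A$ such that the geodesic segments $[o,go]$ satisfy
\begin{equation}\label{compact}
[o,go]\cap M\subset\Delta Z\qquad\text{for all }g\in\Delta.
\end{equation}
Suppose that $\lambda w\in[o,go]$, with $\lambda\in\Lambda$ and $w\in Q$. Put $y=\lambda^{-1}x$, $g_1=\lambda$ and $g_2=g^{-1}\lambda$. Both $g_i$ send $y$ to $x$. By Lemma~\ref{error} and \eqref{norm},
\[
h(y)\cdot g_i^{-1}o=g_ih(y)\cdot o\le h(x)\cdot o+\varepsilon(g_i)\le C_1\,o\cdot g_i^{-1}o,
\]
where $C_1$ does not depend on $g$, $\lambda$ or $w$. The point $w$ lies on the segment from $g_1^{-1}o$ to $g_2^{-1}o$, so it is a nonnegative linear combination of these two classes. Hence $h(y)\cdot w\le C_1\,o\cdot w$, and the right side is bounded on $Q$.

Choose finitely many ample line bundles $A_i$ such that the cone they span contains $Q$, and write $w=\sum m_iA_i$ with $m_i\ge0$. Intersecting with $o$ shows that $\max m_i$ lies between two positive constants independent of $w$. Since each $h_{A_i}$ is bounded below, one of the numbers $h_{A_i}(y)$ is at most a fixed constant. This leaves finitely many possibilities for $y$, and so for the coset $\Delta\lambda$. Let $Z$ be the union of $\{o\}$ and the sets $\lambda Q$, for one representative $\lambda$ of each of these cosets. Then \eqref{compact} holds.

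Let $N_1,\dots,N_s$ be the collars that meet $Z$, and put $Z'=Z\cup N_1\cup\dots\cup N_s$. For $g\in\Delta$, any collar that meets $[o,go]$ meets it at a point of $M$, because $o\in M$. By \eqref{compact}, such a collar is a $\Delta$-translate of some $N_i$. Thus $[o,go]\subset\Delta Z'$.

Let $\Delta'$ be the subgroup generated by those $g\in\Delta$ with $gZ'\cap Z'\ne\emptyset$. Each such $g$ either is one of the finitely many elements with $gZ\cap Z\ne\emptyset$, or maps some $N_i$ to some $N_j$. Elements of the second kind form finitely many cosets of cyclic groups, so $\Delta'$ is finitely generated. The sets $g\Delta'Z'$, indexed by the cosets $g\Delta'$ in $\Delta$, are pairwise disjoint. Each is a union of members of one locally finite family of closed sets, namely the collars and the translates of $Z$. So each is open and closed in $\Delta Z'$. For $g\in\Delta$, the connected set $[o,go]$ meets both $\Delta'Z'$ and $g\Delta'Z'$, and hence $g\in\Delta'$. Therefore $\Delta=\Delta'$ is finitely generated.
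\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
The group $\Aut^*(X)$ is not virtually solvable, and in particular $n\ge2$. By Lemma~\ref{three}, it remains to exclude surfaces with $\rho=3$ or $4$.

On a surface, a group of isometries of $N^1(X)$ that fixes a nonzero class of nonnegative square is virtually solvable. So $X$ is not rational, since it would have $K_X^2=10-\rho>0$. It is not ruled over a curve of positive genus, since the class of an Albanese fiber would be fixed. Hence $X$ has a unique minimal model $S$, with $K_S$ nef, and the same remark applied to the pullback of $K_S$ gives $K_S\equiv0$.

The orthogonal complement of $N^1(S)$ in $N^1(X)$ is invariant and negative definite. So $\Aut^*(S)$ is not virtually solvable either, and $S$ has Picard number $3$ or $4$ by Lemma~\ref{three}. This rules out bielliptic and Enriques surfaces. Thus $S$ is an abelian or K3 surface, and either $X=S$, or $S$ has Picard number $3$ and $X$ is its blow-up at one point $x$. In the latter case $\Aut(X)$ is the stabilizer of $x$.

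If $S$ is abelian, then in both cases $\pi_0(\Aut(X))\cong\End(S)^\times$. This is an arithmetic group, so it is finitely generated~\cite{bhc}. If $S$ is a K3 surface, then $\Aut(X)$ is finitely generated by~\cite{sterk} or by Theorem~\ref{stabilizer}. Each case contradicts the hypothesis.
\end{proof}

\section{Varieties with infinitely many forms}\label{sec:forms}

We use Lesieutre's method of twisting by non-conjugate involutions~\cite{lesieutre}. Our groups are torsion-free, so the involutions will be semilinear ones, coming from the symmetry $x_3\mapsto x_3^{-1}$ of $E$.

\begin{proof}[Proof of Theorem~\ref{forms}]
Write $L=K(\sqrt d)$, and put $K_0=\Q(d)$ and $L_0=K_0(\sqrt d)$. Consider the parameters $a\in\A^7(L_0)$ for which $a_3$ and $b_3$ are exchanged by $\Gal(L_0/K_0)$ and the other coordinates lie in $K_0$. After an $L_0$-linear change of coordinates they form the set $\A^7(K_0)$, which is not thin in $\A^7(L_0)$~\cite[Proposition 3.2.1]{topics}. By Lemma~\ref{picard}, one of them gives a smooth surface $S$ of Picard number $3$, which we regard as a surface over $L$.

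Galois conjugation followed by $x_3\mapsto x_3^{-1}$ defines a semilinear involution $c$ of $S$. It respects the three double covers, so it commutes with $W$. For $j\in\Z$, put
\[
c_j=\tau^j\sigma_3\tau^{-j}c.
\]
This is a semilinear involution, and it descends $S$ to a surface $S_j$ over $K$. By the proof of Lemma~\ref{cube}, $c_0$ fixes every vertex and acts on its tangent space by conjugating the coordinates $u_i$. So it preserves each line $\ell_z$, and we can choose the subspace $\Theta$ of Lemma~\ref{four} to be $c_0$-stable. Since $c_jc_0^{-1}\in\Gamma$, the same data are stable under every $c_j$. We may therefore carry out the construction of Lemma~\ref{five} or~\ref{four} on each $S_j$. This gives $K$-varieties $X_j\to S_j$ as in Theorem~\ref{main}, all of which become the same $X\to S$ over $L$.

Suppose that $X_i\cong X_j$ over $K$. The isomorphism gives an automorphism of $X$, whose image $g\in W$ satisfies $gc_ig^{-1}=c_j$. Since $c$ commutes with $W$, the element $\tau^{-j}g\tau^i$ centralizes $\sigma_3$. In the free product $W$ it must be $1$ or $\sigma_3$. By the proofs of Lemmas~\ref{five} and~\ref{four}, $g$ sends $p$ to $p$ or $p'$, and in the first case $g\in\Gamma$. As $\tau$ fixes every vertex, the value $\sigma_3$ is impossible. So $g=\tau^{j-i}$ lies in $\Gamma$, which forces $i=j$. The $X_j$ are thus pairwise non-isomorphic $L/K$-forms of $X_0$.
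\end{proof}

\end{document}
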